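\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\subjclass[2020]{Primary: 52B60; Secondary: 05A16, 11H06, 11R18, 52A10}
\keywords{Reinhardt polygon, vanishing sum of roots of unity, entropy.}

\begin{document}

\title[The number of Reinhardt polygons]{The least odd prime governs the number of Reinhardt polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
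When $n$ is not a power of $2$, the convex $n$-gons of unit diameter with the largest perimeter are the \textit{Reinhardt polygons}.
The periodic ones have been counted exactly, and Hare and Mossinghoff showed that they are a minority for almost all $n$.
We determine the growth of the total number $E(n)$.
If $p$ is the least odd prime dividing $n$, then $\log E(n)$ has order $n/p$ whenever $n>2p$, and $\log_2E(n)\sim n/p$ as $p$ and $n/p$ tend to infinity, with no restriction on the other prime factors.
This follows from a theorem on roots of unity: if $p$ is the least prime dividing $n$, then the number of sets of $n$th roots of unity with sum $0$ is $2^{(1+o(1))n/p}$ as $p\to\infty$, uniformly in $n$.
We also show that if $p$ is large and is separated from the other odd prime factors of $n$, then most Reinhardt $n$-gons are nearly periodic.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntroduction}

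Suppose that $n$ is not a power of $2$.
Among convex $n$-gons, one family maximizes the ratio of perimeter to diameter, the ratio of width to diameter, and the ratio of width to perimeter \cite{Reinhardt22,BezdekFodor00,AHM09}.
Its members, the \textit{Reinhardt polygons}, are the equilateral polygons inscribed in a Reuleaux polygon with a vertex at each of its corners.
Let $E(n)$ be their number, up to similarity.
This article concerns the size of $E(n)$.

Reinhardt \cite{Reinhardt22} reduced the description of these polygons to algebra.
Write $U_m$ for the group of $m$th roots of unity, and call $c\colon U_{2n}\to\{-1,1\}$ a \textit{code} for $n$ if
\[
c(-\xi)=-c(\xi)\quad\text{for all }\xi,\qquad\text{and}\qquad\sum_{\xi\in U_{2n}}c(\xi)\xi=0.
\]
Reinhardt polygons correspond to codes, taken up to the $4n$ rotations and reflections of $U_{2n}$.
A polygon is \textit{periodic} if its code is invariant under a nontrivial rotation, and \textit{sporadic} otherwise.
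Let $E_0(n)$ and $E_1(n)$ count the two kinds, and let $p$ be the least odd prime factor of $n$.

Mossinghoff \cite{Mossinghoff11} found an exact formula for $E_0(n)$, as did Gashkov \cite{Gashkov07} for cyclic classes; its leading term is $p2^{n/p}/(4n)$.
Hare and Mossinghoff \cite{HM13} determined when sporadic polygons exist.
In \cite{HM19} they proved that $E_1(n)>E_0(n)$ for almost all $n$, starting with $n=105$, and they evaluated $E_1(2pq)$ for distinct odd primes $p$ and $q$.
Their constructions use two prime factors of $n$ at a time, and they exhibited a $105$-gon that cannot be built from any two.
This leaves open how many more polygons appear when many primes act together.
The only general upper bound we know is the dimension count $E(n)\leq2^{n-\varphi(2n)}$.
It can be very far from the lower bounds: if $n$ is the product of the primes between $p$ and $p^2$, then its exponent is about $n/2$, while the known constructions reach an exponent of about $n/p$.
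We show that the smaller exponent is the correct one.

\begin{thm}\label{thmPolygons}
There is a function $\epsilon(p)$ on the primes, tending to $0$ as $p\to\infty$, such that every integer $n$ with least odd prime factor $p$ satisfies
\[
\frac{p}{4n}\,2^{n/p}\leq E_0(n)\leq E(n)\leq2^{(1+\epsilon(p))n/p}.
\]
\end{thm}

Since $E(n)=1$ only for $n=p$ and $n=2p$ \cite{Mossinghoff11}, it follows that $\log E(n)$ lies between two absolute positive multiples of $n/p$ in all other cases.
Moreover, $\log E(n)\sim\log E_0(n)$ whenever $p$ and $n/p$ both tend to infinity.

Theorem~\ref{thmPolygons} comes from a result on vanishing sums of roots of unity.
De Bruijn \cite{deBruijn53} described the lattice of such sums.
Their possible lengths were found by Lam and Leung \cite{LamLeung00}, and by Sivek \cite{Sivek10} when the terms are distinct.
The number $V(n)$ of subsets of $U_n$ with sum $0$ is tabulated in \cite{OEIS}.
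If $p\mid n$, then unions of regular $p$-gons give $V(n)\geq2^{n/p}$.

\begin{thm}\label{thmRoots}
Let $n>1$ have least prime factor $p$, and let $\alpha\in\mathbb{C}$.
At most $2^{(1+\epsilon(p))n/p}$ subsets of $U_n$ have sum $\alpha$, where $\epsilon(p)$ depends only on $p$ and tends to $0$ as $p\to\infty$.
In particular,
\[
1\leq\frac{p}{n}\log_2V(n)\leq1+\epsilon(p).
\]
Further, for each integer $R\geq1$ there is a constant $C_R$ such that the equation $\sum_{\xi\in U_n}a_\xi\xi=\alpha$ has at most $C_R^{n/p}$ solutions with every $a_\xi\in\{0,1,\ldots,R\}$.
\end{thm}

Our method also describes a typical polygon when the least odd prime stands apart from the others.

\begin{thm}\label{thmNearly}
For each $\eta\in(0,1]$ there is a number $p_0$ with the following property.
Suppose that $n$ has least odd prime factor $p\geq p_0$, and that all its other odd prime factors are at least $(1+\eta)p$.
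Then, with at most $2^{(1-\eta^2/4)n/p}$ exceptions, each Reinhardt $n$-gon has a code that differs from the code of a periodic Reinhardt polygon on at most a proportion $\eta$ of $U_{2n}$.
\end{thm}

By Theorem~\ref{thmPolygons}, the proportion of exceptions is exponentially small in $n/p$ as $n/p\to\infty$.

Section~\ref{secEncoding} restates the problem as a bound on the entropy of a random integer array.
Section~\ref{secLattice} uses the geometry of numbers to prove such a bound with a loss of a factor $\log^2p$.
This suffices for the primes beyond $p\log^3p$.
Section~\ref{secAdjoining} shows how to adjoin a smaller prime at almost no cost, given a rough bound for arrays whose entries have twice the range.
Section~\ref{secCounting} applies this three times, halving the range each time, and proves the three theorems.

\section{Encoding Reinhardt polygons}\label{secEncoding}

We first derive the description by codes from the polynomial form of Reinhardt's correspondence in \cite[Section~1]{HM19}; sign codes also appear in \cite{AkiyamaKamae,GuoLuo}.
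In that form, a polygon is given by a polynomial $F$ of degree less than $n$ that vanishes at $\zeta=e^{\pi i/n}$ and has an odd number of nonzero coefficients, which alternate between $1$ and $-1$.
For an odd function $c\colon U_{2n}\to\{-1,1\}$, put
\[
F(z)=\frac12\sum_{j=0}^{n-1}\bigl(c(\zeta^j)-c(\zeta^{j-1})\bigr)z^j.
\]
The coefficients record the sign changes of $c$ along a semicircle, and $4F(\zeta)=(1-\zeta)\sum_\xi c(\xi)\xi$.
This is therefore a bijection from codes to Reinhardt polynomials.
The composition of $n$ attached to $F$ lists the lengths of the runs of $c$, so the equivalence of compositions in \cite{HM19} is the dihedral equivalence of codes.

Let $k$ be the product of the odd primes dividing $n$.
The numbers $\zeta^j$ with $0\leq j<n/k$ represent the cosets of $U_{2k}$ in $U_{2n}$.
They are linearly independent over $\mathbb{Q}(U_k)$, because $\varphi(2n)/\varphi(2k)=n/k$.
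Thus an odd function $c$ is a code exactly when each function
\begin{equation}\label{eqnBlocks}
f_j(\xi)=\tfrac12\bigl(1+c(\zeta^j\xi)\bigr),\qquad\xi\in U_k,\quad0\leq j<n/k,
\end{equation}
is the indicator of a subset of $U_k$ with sum $0$.
So there are $V(k)^{n/k}$ codes.
The $2^{n/p}$ odd functions invariant under $U_p$ are all codes, and their orbits have size at most $4n/p$.
Hence
\begin{equation}\label{eqnSandwich}
\frac{p}{4n}\,2^{n/p}\leq E_0(n)\leq E(n)\leq V(k)^{n/k}.
\end{equation}

For a finite set $P$ of primes, let $X_P=\prod_{q\in P}U_q$, which we identify with $U_k$ for $k=\prod_{q\in P}q$.
A \textit{line in direction $q$} is a coset of $U_q$.
Let $\Gamma_P\subseteq\Z^{X_P}$ be the lattice generated by the indicators of all lines.
By de Bruijn's theorem \cite{deBruijn53}, $\Gamma_P$ consists exactly of the integer functions $f$ with $\sum_\xi f(\xi)\xi=0$.
A \textit{random array over $P$} is a random element of a fixed coset of $\Gamma_P$.

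All random arrays and integer random variables below take finitely many values.
We write $H$ for Shannon entropy, with natural logarithms, and use its standard properties freely \cite{CoverThomas}.
Comparison with the weights $e^{-\lambda v^2}$ shows that an integer random variable $Y$ satisfies
\begin{equation}\label{eqnGibbs}
H(Y)\leq\lambda\,\Ex Y^2+3e^{-\lambda}\quad(\lambda\geq1),\qquad\text{and hence}\qquad H(Y)\leq2+\Var Y.
\end{equation}

An \textit{$R$-window} is a set $I$ of $R+1$ consecutive integers.
Let $e_I(y)$ be $y$ minus the nearest point of the interval $[\min I,\max I]$, and set
\[
\delta_R(Y)=\min_I\Ex\,e_I(Y)^2.
\]
Then $\Var Y\leq R^2/2+2\delta_R(Y)$.

Until the proofs of the theorems, $p$ denotes a large real number and $L=\log p$.
We call a triple $(R,b,B)$, with $b,B\geq0$, \textit{admissible} if
\[
H(f)\leq\frac1p\sum_{x\in X_P}\bigl(b+B\,\delta_R(f(x))\bigr)
\]
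for every finite set $P$ of primes that are at least $p$ and every random array $f$ over $P$.
Our aim is an admissible triple with $R=1$ and $b=\log2+o(1)$.

\section{Counting lattice points}\label{secLattice}

In this section $C$ and $c$ denote positive absolute constants.

\begin{prop}\label{propCrude}
If $p$ is large, $P$ consists of primes that are at least $p$, and $f$ is a random array over $P$, then
\[
H(f)\leq\frac{CL^2}{p}\sum_{x\in X_P}\Var f(x)+\frac{\abs{X_P}}{p^2}.
\]
In particular, $(R,CR^2L^2,CL^2)$ is admissible for each $R\geq1$.
\end{prop}

We study lattices through the Gaussian norm of their Voronoi cells, an idea taken from the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD24}.
Their bounds involve the logarithm of the dimension, which is unbounded in terms of $p$ here.
We remove it by using symmetry and an iterated covering, in the manner of the theory of regular $M$-ellipsoids \cite[Chapter~7]{Pisier89}.

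Let $B_2$ be the Euclidean unit ball and $G$ a standard Gaussian vector in $\R^d$.
For a symmetric convex body $K$ with polar $K^\circ$, put $\ell(K)=\Ex\|G\|_K$.
We need three classical facts, all of which may be found in \cite{AGM15}.
\begin{itemize}
\item[(a)] If $aB_2\subseteq K\subseteq a'B_2$, then $\ell(TK)\,\ell((TK)^\circ)\leq Cd\log(1+a'/a)$ for some invertible linear map $T$ (Figiel, Tomczak-Jaegermann, and Pisier; see also \cite[Chapters~2 and~3]{Pisier89}).
\item[(b)] $\ell(K^\circ)\geq cd\vol(K)^{1/d}$ (Urysohn's inequality).
\item[(c)] The ball $rB_2$ is covered by at most $\exp(Cr^2\ell(K)^2)$ translates of $K$ (the dual Sudakov inequality).
\end{itemize}

\begin{lem}\label{lemLattice}
Let $\Lambda\subset\R^d$ be a lattice with covolume $1$ and covering radius at most $M\sqrt d$, where $M\geq1$.
Suppose that its group of orthogonal symmetries acts irreducibly on $\R^d$.
Let $Z$ take finitely many values in a coset of $\Lambda$, let $z_0\in\R^d$, and put $v=\Ex\abs{Z-z_0}^2$.
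Then for every $\epsilon>0$,
\begin{align}
H(Z)&\leq C(v+\epsilon^2d)\log^2(2+M/\epsilon),\label{eqnLat1}\\
H(Z)&\leq C(v+d\log2M).\label{eqnLat2}
\end{align}
\end{lem}

\begin{proof}
Let $K$ be the Voronoi cell of $\Lambda$, let $\varrho=M\sqrt d$, and put $K_a=K+aB_2$ for $a>0$.
Apply (a) to $K_a$.
By rotation invariance we may take $T$ positive definite.
The average of $gTg^{-1}$ over the symmetries $g$ of $\Lambda$ is symmetric and commutes with an irreducible group, so it is the scalar $(\tr T)/d$.
The same holds for $T^{-1}$.
Since $K_a$ is invariant, the triangle inequality gives
\[
\ell(TK_a)\geq\frac{\tr T^{-1}}{d}\,\ell(K_a),\qquad\ell((TK_a)^\circ)\geq\frac{\tr T}{d}\,\ell(K_a^\circ).
\]
Now $(\tr T)(\tr T^{-1})\geq d^2$ and $\vol(K_a)\geq1$, so (a) and (b) yield $\ell(K_a)\leq C\log(2+\varrho/a)$.

Fix $r>0$.
For $j\geq0$ put $r_j=2^{-j}r$, $\lambda_j=(3/4)^j/8$, and $a_j=r_{j+1}/\lambda_j$.
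By (c), the ball $r_jB_2$ is covered by at most
\[
\exp\bigl(Cr^2(4/9)^j(\log(2+\varrho/r)+j)^2\bigr)
\]
translates of $\lambda_jK_{a_j}=\lambda_jK+r_{j+1}B_2$.
We iterate until $r_jB_2\subseteq K/4$.
As $\sum\lambda_j=1/2$, this covers $rB_2$ by translates of $3K/4$, each of which contains at most one point of a given coset of $\Lambda$.
So a ball of radius $r$ contains at most
\[
\exp\bigl(Cr^2\log^2(2+\varrho/r)\bigr)
\]
points of the coset.
It also contains at most $\vol((r+\varrho)B_2)\leq(C(M+r/\sqrt d))^d$ such points.

The orthogonal sum of $h$ copies of $\Lambda$ satisfies our hypotheses with the same $M$, since we may permute the copies and change their signs.
With probability at least $1/2$, a vector of $h$ independent copies of $Z$ lies in a fixed ball of squared radius $2h(v+\epsilon^2d)$.
Any set of that probability has at least $\exp(hH(Z)-o(h))$ elements.
Letting $h\to\infty$, the first count gives \eqref{eqnLat1}, and the second, with $\epsilon=1$, gives \eqref{eqnLat2}.
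\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCrude}]
Let $P$ consist of $q_1<\cdots<q_m$.
Let $\Pi_i$ be the orthogonal projection of $\R^{X_P}$ onto the functions with zero sum along all lines in directions $q_1,\ldots,q_i$, with $\Pi_0$ the identity.
Let $\Gamma^{(i)}$ be the lattice generated by those lines.
The quotient $\Z^{X_P}/\Gamma^{(i)}$ is a tensor product of free abelian groups, so $\Gamma^{(i)}$ is the kernel of $\Pi_i$ on $\Z^{X_P}$.
Thus $\Pi_mf$ is constant, and once $\Pi_if$ is known, the vector $Z_i=\Pi_{i-1}f-\Pi_if$ lies in a known coset of $\Lambda_i=\Pi_{i-1}\Gamma^{(i)}$.
With $v_i=\Ex\abs{Z_i-\Ex Z_i}^2$, the chain rule and orthogonality give
\[
H(f)=\sum_iH(Z_i\mid\Pi_if),\qquad\sum_iv_i=\sum_x\Var f(x).
\]

Let $A_{q-1}^*$ be the projection of $\Z^q$ onto the hyperplane of zero sum.
Then $\Lambda_i$ is an orthogonal sum of copies of $\sqrt{q_i}\,\bigotimes_{j<i}A_{q_j-1}^*$.
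Its dimension is
\[
d_i=\abs{X_P}(\rho_i-\rho_{i+1}),\qquad\text{where }\rho_i=\prod_{j<i}(1-1/q_j).
\]
The symmetric group on $q$ letters acts absolutely irreducibly on that hyperplane, so the symmetries of $\Lambda_i$ act irreducibly.

The projections of $q-1$ unit vectors form a basis of $A_{q-1}^*$ with squared Gram--Schmidt lengths $u/(u+1)$, $1\leq u<q$.
These have geometric mean $q^{-1/(q-1)}$ and arithmetic mean at most $1-(\log q-1)/(q-1)$.
Gram--Schmidt lengths multiply in tensor products.
Hence the covolume of $\Lambda_i$ is $w_i^{d_i/2}$, where
\[
w_i=q_i\prod_{j<i}q_j^{-1/(q_j-1)}\geq cp,
\]
by Mertens' estimate $\sum_{q\leq y}(\log q)/(q-1)=\log y+O(1)$ for primes $q$.
The squared covering radius is at most the sum of the squared Gram--Schmidt lengths, so it is at most
\[
d_iw_i\exp\Bigl(\sum_{j<i}\frac1{q_j-1}\Bigr)\leq\frac{Cd_iw_i}{\rho_i}.
\]
Therefore Lemma~\ref{lemLattice} applies to $\Lambda_i/\sqrt{w_i}$ with $M=C/\sqrt{\rho_i}$.

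We apply it for each value of $\Pi_if$, always centering at $\Ex Z_i$, and average.
If $\rho_i\geq p^{-4}$, then \eqref{eqnLat1} with $\epsilon=p^{-2}$ bounds $H(Z_i\mid\Pi_if)$ by $CL^2(v_i/p+p^{-4}d_i)$.
Otherwise \eqref{eqnLat2} bounds it by $C(v_i/p+d_i\log(C/\rho_i))$.
Finally, $\sum d_i\leq\abs{X_P}$, and
\[
\sum_{\rho_i<p^{-4}}d_i\log\frac{C}{\rho_i}\leq\abs{X_P}\int_0^{p^{-4}}\log\frac Cu\,du\leq CLp^{-4}\abs{X_P}.\qedhere
\]
\end{proof}

\section{Adjoining a prime}\label{secAdjoining}

An array over $P\cup\{q\}$ consists of $q$ slices, and the difference of any two slices is an array over $P$.
We reveal some of these differences, then the first slice, and then the remaining slices.
Differences have a larger range than the original entries, so an induction on the number of primes cannot be confined to entries $0$ and $1$.
We construct a function of the law of a single entry that is almost preserved by this procedure.
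Its square roots were suggested by the Bhattacharyya parameter in polar coding \cite{Arikan09}.
The use of a random order follows the entropy method \cite{Radhakrishnan97}, and conditioning on some random coordinates to remove correlations is familiar from \cite{RaghavendraTan12}.

\subsection{Description}\label{subsecDescription}
Fix an integer $R\geq1$ and a number $\kappa\in(0,1/10)$.
From now on $C$ and $c$ depend only on $R$ and $\kappa$, and $p$ is large in terms of these.
A number $\theta\in(0,1/20)$, also depending only on $R$ and $\kappa$, will be chosen in Lemma~\ref{lemShift}.
Put
\[
N=5\cdot2^R,\qquad\tau=L^{-3N},
\]
and let $A$ be a parameter with
\begin{equation}\label{eqnRangeA}
L^{5N}\leq A\leq\exp(L^{1/20}).
\end{equation}

Let $\mu$ be a finitely supported law on $\Z$, and let $\mu(g)$ denote the mean of a function $g$.
Given an $R$-window $I$, write $\mu^+$ and $\mu^-$ for the masses above and below $I$.
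Define
\begin{align*}
W_I(\mu)&=3\mu(e_I^2)-\mu(e_I)^2-(\mu^+)^2-(\mu^-)^2,\\
W_\infty(\mu)&=\frac{\theta(1+\Var\mu)}{4+2R^2},\\
\psi_I(\mu)&=\sum_{y\in I}\sqrt{\mu(y)+\tau}-1+AW_I(\mu),\qquad\psi_\infty(\mu)=AW_\infty(\mu).
\end{align*}
Let $\psi=\psi^A$ be the minimum of $\psi_\infty$ and all the $\psi_I$.
It is concave and translation invariant.
We write $\psi(Y)$ for its value at the law of $Y$, and $\psi(Y\mid\cG)$ for its mean value at the conditional law given a $\sigma$-field $\cG$.
By concavity, this decreases as $\cG$ grows.
The same notation applies to $\psi_I$ and $\psi_\infty$.

Since $\mu^++\mu^-\leq\mu(e_I^2)$, we have
\[
\mu(e_I^2)\leq W_I(\mu)\leq3\mu(e_I^2),\qquad\psi_I(\mu)\geq\tfrac12A\mu(e_I^2).
\]
It follows that
\begin{equation}\label{eqnPsiBounds}
cA\,\delta_R(Y)\leq\psi(Y)\leq\sqrt{R+1}-1+(R+1)\sqrt\tau+3A\,\delta_R(Y).
\end{equation}
Using $\Var\mu\leq R^2/2+2\mu(e_I^2)$, we also find that
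\begin{equation}\label{eqnNarrow}
\psi_I(\mu)\leq\psi_\infty(\mu)\quad\text{implies}\quad\mu(e_I^2)\leq\theta.
\end{equation}
This implication needs only $A\geq2$.

Let $q$ be an integer with $p/2\leq q\leq pL^3$, and let $Y_1,\ldots,Y_q$ be integer random variables with any joint law.
For a permutation $\sigma$ of the indices, put $Z_j=Y_{\sigma(j)}$ and $D_j=Z_j-Z_1$.
Let $\cZ_j$ be the $\sigma$-field generated by $Z_1,\ldots,Z_j$, and $\cD_j$ the one generated by $D_1,\ldots,D_j$.
All entropies and expectations are taken with $\sigma$ fixed, and $\Av$ denotes the average over $\sigma$.

\begin{prop}\label{propLine}
There are constants $\gamma,C_0,C_1\geq1$, depending only on $R$ and $\kappa$, for which the following holds.
Put
\[
J_0=\lceil L^{1/10}\rceil,\qquad J=\lfloor q/(C_0A)\rfloor,\qquad A'=A(1+C_1L/q).
\]
Then
\begin{multline}\label{eqnLine}
\Av\Bigl[A\sum_{j=2}^{J_0}\delta_{2R}(D_j)+\sum_{j=J_0+1}^{J}\psi^A(D_j\mid\cD_{j-1})+\frac q\gamma H(Z_1\mid\cD_J)\\
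+\sum_{j=J+1}^{q}\psi^A(Z_j\mid\cZ_{j-1})\Bigr]\leq\sum_{i=1}^q\psi^{A'}(Y_i)+2.
\end{multline}
When $R=1$ we may take
\begin{equation}\label{eqnGamma}
\gamma=\frac{\log2}{(\sqrt2-1)(1-\kappa)(1-2\kappa)^2}.
\end{equation}
\end{prop}

Note that $J\geq p^{9/10}$ when $p$ is large.

\subsection{Example}\label{subsecExample}
Let $R=1$.
If the $Y_i$ are independent fair bits, then the differences almost always determine $Z_1$.
The entropy term in \eqref{eqnLine} is negligible, and nearly every slice costs about $\sqrt2-1$.
If instead all the $Y_i$ equal a single fair bit, then the terms involving $\psi^A$ are negligible, and the entropy term is $(q/\gamma)\log2$, which is about $q(\sqrt2-1)$.
The right side is the same in both cases.
The proposition says that these two sources of entropy cannot be added together.

\subsection{Recovering a shift}\label{subsecShift}
Fix a window $I$ and a law $\mu$.
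For another law $\nu$, put
\begin{multline*}
\Delta(\nu)=\sum_{y\in I}\frac{\bigl(\sqrt{\nu(y)+\tau}-\sqrt{\mu(y)+\tau}\bigr)^2}{2\sqrt{\mu(y)+\tau}}\\
+A\bigl[(\nu(e_I)-\mu(e_I))^2+(\nu^+-\mu^+)^2+(\nu^--\mu^-)^2\bigr].
\end{multline*}
This is the gap at $\nu$ between $\psi_I$ and its tangent plane at $\mu$.
So if $Y$ has law $\mu$ and conditional law $\nu$ given $\cG$, then
\begin{equation}\label{eqnBregman}
\psi_I(Y)-\psi_I(Y\mid\cG)=\Ex\Delta(\nu).
\end{equation}

The next lemma says that an unknown shift is either partly revealed by the next difference, or else produces a comparable saving in $\psi_I$.

\begin{lem}\label{lemShift}
There is a constant $C_*\geq1$ such that the following holds when $\theta$ is small enough.
Suppose that $\mu^++\mu^-\leq\theta$.
Let $t$ and $D$ be integer random variables, let $\pi$ be the law of $t$, and let $\nu_v$ be the law of $D+v$ given $t=v$.
Then
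\[
H(t)\leq C_*\sum_v\pi(v)\Delta(\nu_v)+L^{7N}\bigl(H(t)-H(t\mid D)\bigr)+Cp^{-2}(1+\Var t).
\]
When $R=1$ we may take $C_*=(\log2)/((\sqrt2-1)(1-\kappa))$.
\end{lem}

\begin{proof}
Translating $t$ and $D$ in opposite directions, we may assume that $\abs{\Ex t}\leq1/2$.
We discard three classes of values $v$ in turn, and bound the sum of $\pi(v)\log(e/\pi(v))$ over each.

First, discard those with $\pi(v)<p^{-6}$.
The ones with $\abs v\leq p^3$ contribute at most $p^{-2}$.
Since $x\log(e/x)\leq x\abs v+e^{-\abs v}$, the others contribute at most $p^{-3}\Ex t^2+p^{-2}$.
For all remaining values, $\log(e/\pi(v))\leq7L$.

Second, discard those for which the law of $D$ given $t=v$ is at total variation distance more than $\tau$ from the law of $D$.
By Pinsker's inequality their total mass is at most $(H(t)-H(t\mid D))/(2\tau^2)$, so they contribute at most $L^{7N}(H(t)-H(t\mid D))$.

Third, discard those with $\nu_v^++\nu_v^->2\theta$.
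For these $\Delta(\nu_v)\geq A\theta^2/4\geq7L$, so each contributes at most $\pi(v)\Delta(\nu_v)$.

Let $\Omega$ be the set of values that remain, let $g=\pi(\Omega)$, and put
\[
H_\Omega=\sum_{v\in\Omega}\pi(v)\log\frac{g}{\pi(v)}.
\]
As $g\log(1/g)\leq1-g$, the entropy $H(t)$ is at most $H_\Omega$ plus the three contributions above.
So it suffices to prove that
\begin{equation}\label{eqnGood}
H_\Omega\leq C_*\sum_{v\in\Omega}\pi(v)\Delta(\nu_v).
\end{equation}

For distinct $v,v'\in\Omega$, the law $\nu'=\nu_{v'}$ is within total variation distance $2\tau$ of the translate of $\nu=\nu_v$ by $u=v'-v$.
Both laws give $I$ mass at least $1-2\theta$, so $\abs u\leq R$, and hence $\abs\Omega\leq R+1$.
We claim that for $32(R+1)\leq T\leq L^2$,
\begin{equation}\label{eqnChain}
\Delta(\nu')\leq T\quad\text{implies}\quad\Delta(\nu)\geq T^{-N}.
\end{equation}

Suppose instead that $\Delta(\nu')\leq T$ and $\Delta(\nu)<T^{-N}$.
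Set $x_0=1/T$ and $x_{k+1}=x_k^2/T^4$, so that $x_k\geq T^{-N}\geq4\tau$ for $k\leq R$.
Choose $y_0\in I$ with $\nu(y_0)\geq x_0$, and put $y_k=y_0+ku$.
We show by induction that $\nu(y_k)\geq x_k$ as long as $y_k\in I$, which forces $k\leq R$.
Assume this for $k$, suppose $y_{k+1}\in I$, and let $w=\sqrt{\mu(y_{k+1})+\tau}$.
We have $\nu'(y_{k+1})\geq x_k/2$.
Thus either $w\geq\sqrt{x_k/8}$, or the term at $y_{k+1}$ in $\Delta(\nu')$ is at least $x_k/(16w)$.
In both cases $w\geq x_k/(16T)$, so $w^2\geq4x_{k+1}$.
If $\nu(y_{k+1})<x_{k+1}$, then $\nu(y_{k+1})+\tau\leq w^2/2$, and so
\[
\Delta(\nu)\geq w/25\geq x_{k+1}\geq T^{-N},
\]
contrary to our assumption.
This completes the induction.

Now let $y_k$ be the last of these points in $I$, and suppose that $u>0$; the other case is symmetric.
Translation by $u$ carries $y_k$ above $I$, so $(\nu')^+\geq\nu^++x_k/2$.
One of $\nu^+$ and $(\nu')^+$ then differs from $\mu^+$ by at least $x_k/4$.
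The corresponding value of $\Delta$ is at least $Ax_k^2/16>T$, a contradiction.
This proves \eqref{eqnChain}.

Let $v_0$ maximize $\pi$ on $\Omega$.
For any other $v\in\Omega$, put $\epsilon_v=\pi(v)/\pi(v_0)\in[p^{-6},1]$.
Since $(1+s)\log(1+s)\leq s\log(e(R+1))$ for $0\leq s\leq R$, we have
\[
H_\Omega\leq\pi(v_0)\sum_{v\neq v_0}\epsilon_v\log\frac{e(R+1)}{\epsilon_v}.
\]
By \eqref{eqnChain} with $T=32(R+1)\log(e/\epsilon_v)$,
\[
\Delta(\nu_{v_0})+\epsilon_v\Delta(\nu_v)\geq\min\{T^{-N},\epsilon_vT\}\geq c_R\,\epsilon_v\log\frac{e(R+1)}{\epsilon_v},
\]
where $c_R>0$ depends only on $R$.
Summing gives \eqref{eqnGood} with $C_*=R/c_R$.
Moreover, $c_R$ may be replaced by $1$ when $\epsilon_v\leq\epsilon_0$, for some $\epsilon_0>0$ depending only on $R$.

It remains to obtain the stated constant when $R=1$.
By the last remark, we may assume that $\Omega=\{v,v+1\}$ and that $x=\pi(v)/g$ lies in $[\epsilon_0/2,1-\epsilon_0/2]$.
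Take $I=\{0,1\}$.
Since $\nu_v$ and $\nu_{v+1}$ are nearly translates of each other and both nearly live on $I$, we have $\nu_v(0)\geq1-6\theta$ and $\nu_{v+1}(1)\geq1-6\theta$.
Let $\bar\nu=x\nu_v+(1-x)\nu_{v+1}$.
A tangent line lies above the square root, so
\begin{align*}
x&\Delta(\nu_v)+(1-x)\Delta(\nu_{v+1})\\
&\geq\sum_{y\in I}\Bigl(\sqrt{\bar\nu(y)+\tau}-x\sqrt{\nu_v(y)+\tau}-(1-x)\sqrt{\nu_{v+1}(y)+\tau}\Bigr)\\
&\geq\sqrt x+\sqrt{1-x}-1-O(\sqrt\theta),
\end{align*}
with an absolute implied constant.
Put $z=2\sqrt{x(1-x)}$.
The binary entropy $h(x)$ is at most $z\log2$ \cite{Lin91}, and hence
\[
\sqrt x+\sqrt{1-x}-1=\sqrt{1+z}-1\geq(\sqrt2-1)z\geq\frac{\sqrt2-1}{\log2}\,h(x).
\]
As $h(x)\geq h(\epsilon_0/2)$ and $H_\Omega=gh(x)$, we obtain \eqref{eqnGood} by taking $\theta$ small in terms of $\kappa$.
\end{proof}

\subsection{Verifying the inequality}\label{subsecVerifying}

\begin{proof}[Proof of Proposition~\ref{propLine}]
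Set $\gamma=C_*/(1-2\kappa)^2$.
For each $i$, choose a window or the symbol $\infty$ that attains the minimum defining $\psi^{A'}(Y_i)$.
Call $i$ \textit{narrow} in the first case and \textit{wide} in the second.
Let $\psi_i$ be the corresponding function $\psi_I$ or $\psi_\infty$, formed with the parameter $A$, and let $W_i$ be the corresponding value of $W_I$ or $W_\infty$ at the law of $Y_i$.
If $\bar\psi$ and $\bar W$ are the averages of $\psi_i(Y_i)$ and $W_i$ over $i$, then
\begin{equation}\label{eqnBudget}
\sum_i\psi^{A'}(Y_i)=q\bar\psi+C_1LA\bar W.
\end{equation}
For narrow $i$, let $I_i$ be the chosen window.
For wide $i$, let $I_i$ be any window containing an integer nearest to $\Ex Y_i$.
Put $e_i=e_{I_i}$.
For every $i$,
\[
\Ex e_i(Y_i)^2\leq CW_i,\qquad\Var Y_i\leq C(1+W_i).
\]
In addition, $\Ex e_i(Y_i)^2\leq\theta$ for narrow $i$ by \eqref{eqnNarrow}, and $\Var Y_i\leq CW_i$ for wide $i$.

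Define the \textit{saving} $s_i(\cG)=\psi_i(Y_i)-\psi_i(Y_i\mid\cG)$.
For wide $i$, it equals $A\theta\Var\Ex[Y_i\mid\cG]/(4+2R^2)$.
For narrow $i$, the function $y-e_i(y)$ is a fixed linear combination of a constant and the indicators of the points of $I_i$ and of the half-line above it.
So \eqref{eqnBregman} gives
\begin{equation}\label{eqnSaving}
A\Var\Ex[e_i(Y_i)\mid\cG]\leq s_i(\cG),\qquad\Var\Ex[Y_i\mid\cG]\leq Cs_i(\cG).
\end{equation}
The second inequality holds for wide $i$ as well.
Put $S_j=\Av s_{\sigma(j+1)}(\cZ_j)$ for $0\leq j<q$.
Savings increase with the $\sigma$-field, so exchanging two positions in the order shows that $S_j$ is nondecreasing.
Let $S=S_J$.

We estimate the four terms of \eqref{eqnLine} separately.

\smallskip
\textit{The first and last sums.}
The difference set of two $R$-windows is a $2R$-window, so $\Av\delta_{2R}(D_j)\leq C\bar W$.
The first sum therefore has average at most $CLA\bar W$.
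The last sum has average at most $(q-J)(\bar\psi-S)$.

\smallskip
\textit{The second sum.}
For $j\leq J$, put
\[
m_j=\frac1j\sum_{i\leq j}(Z_i-\Ex Z_i),\qquad t_j=\lfloor m_j+\tfrac12\rfloor.
\]
Then $Z_1-t_j$ is $\cD_j$-measurable.
Split each $Z_i$ into $e_{\sigma(i)}(Z_i)$ and a part with values in a window, and center both parts conditionally on $\cZ_{i-1}$.
This gives $m_j=M+M'+M''$, where $M$ and $M'$ are the averages of the martingale differences from the bounded parts and from the other parts, respectively, and
\[
M''=\frac1j\sum_{i\leq j}\bigl(\Ex[Z_i\mid\cZ_{i-1}]-\Ex Z_i\bigr).
\]
We have $\abs M\leq R$, and Azuma's inequality gives $\mathbb{P}(\abs M>1/4)\leq2e^{-cj}$.
Orthogonality gives $\Av\Ex(M')^2\leq C\bar W/j$, and \eqref{eqnSaving} gives $\Av\Ex(M'')^2\leq CS$.
Since $t_j=0$ when $\abs{m_j}<1/2$, and $\abs{t_j}\leq2\abs{m_j}$ always, we have $t_j^2\leq16(M'+M'')^2+8R^2\mathbf{1}_{\abs M>1/4}$.
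Thus
\begin{equation}\label{eqnError}
\Av\Ex t_j^2\leq C(S+\bar W/j+e^{-cj}).
\end{equation}

Now fix $\sigma$ and $j$ with $J_0<j\leq J$, and abbreviate $i=\sigma(j)$, $t=t_{j-1}$, $e=e_i$, and $s=s_i(\cZ_{j-1})$.
The variables $D_j$ and $Z_j-t$ differ by a $\cD_{j-1}$-measurable integer.
Hence $\psi(D_j\mid\cD_{j-1})\leq\psi_i(Z_j-t)$, and we claim that
\begin{equation}\label{eqnPerturb}
\psi_i(Z_j-t)\leq\psi_i(Z_j)+CA\,\Ex t^2+3s.
\end{equation}
For wide $i$ this follows from
\[
\Var(Z_j-t)\leq\Var Z_j+\Var\Ex[Z_j\mid\cZ_{j-1}]+2\Ex t^2,
\]
which holds because $t$ is $\cZ_{j-1}$-measurable.
Suppose that $i$ is narrow.
As $t$ is an integer, $\mathbb{P}(t\neq0)\leq\Ex\abs t\leq\Ex t^2$.
Since $\tau^{-1/2}\leq A$, since $e$ is $1$-Lipschitz, and since $\abs{\Ex e(Z_j)}\leq1$, each term of $\psi_i$ other than $3A\mu(e^2)$ increases by at most $CA\,\Ex t^2$ on passing from $Z_j$ to $Z_j-t$.
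For the remaining term, use $e(y-t)^2\leq e(y)^2-2e(y)t+t^2$ together with
\[
2\abs{\Ex[e(Z_j)t]}\leq2\Ex\abs t+\Var\Ex[e(Z_j)\mid\cZ_{j-1}]+\Ex t^2.
\]
Now \eqref{eqnSaving} gives \eqref{eqnPerturb}.

By \eqref{eqnRangeA}, $Ae^{-cJ_0}\to0$.
So \eqref{eqnError} and \eqref{eqnPerturb} bound the average of the second sum by
\[
(J-J_0)\bar\psi+CAJS+CLA\bar W+1.
\]
Here $C$ does not depend on $C_0$, and we choose $C_0$ so that $(CA+1)J\leq2\kappa q$.
Since $\bar\psi\geq0$, the three sums together have average at most
\begin{equation}\label{eqnThreeSums}
q\bar\psi-(1-2\kappa)qS+CLA\bar W+1.
\end{equation}

\smallskip
\textit{The entropy term.}
Put $h_j=\Av H(Z_1\mid\cD_j)$.
We will show that
\begin{equation}\label{eqnPayment}
h_J\leq\frac{C_*S}{1-2\kappa}+\frac{CLA\bar W+1}{q}.
\end{equation}
Together with \eqref{eqnBudget} and \eqref{eqnThreeSums}, this proves the proposition for large enough $C_1$.
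We consider two cases.

First, suppose that fewer than $\kappa q$ indices are wide, and let $1\leq j<J$.
Given $\sigma(1),\ldots,\sigma(j)$, the index $\sigma(j+1)$ is narrow with probability at least $1-2\kappa$.
When it is narrow, we apply Lemma~\ref{lemShift} on each atom of $\cD_j$, with $t=Z_1$ and $D=D_{j+1}$, taking for $\mu$ the unconditional law of $Z_{j+1}$.
Since $\cD_j$ and $Z_1$ generate $\cZ_j$, \eqref{eqnBregman} yields
\begin{multline*}
H(Z_1\mid\cD_j)\leq C_*s_{\sigma(j+1)}(\cZ_j)+L^{7N}\bigl(H(Z_1\mid\cD_j)-H(Z_1\mid\cD_{j+1})\bigr)\\
+Cp^{-2}(1+W_{\sigma(1)}).
\end{multline*}
The right side is nonnegative when $\sigma(j+1)$ is wide, too.
Averaging, we get
\[
(1-2\kappa)(h_j-h_*)\leq L^{7N}(h_j-h_{j+1}),\qquad h_*=\frac{C_*S+Cp^{-2}(1+\bar W)}{1-2\kappa}.
\]
Thus $h_J\leq h_*+(1-\tfrac12L^{-7N})^{J-1}h_1$.
We have $h_1\leq C(1+\bar W)$ by \eqref{eqnGibbs}, and $J\geq p^{9/10}$, so \eqref{eqnPayment} follows.

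Second, suppose that at least $\kappa q$ indices are wide.
By Hoeffding's inequality for sampling without replacement, at least $\kappa J/2$ of $\sigma(1),\ldots,\sigma(J)$ are wide, except for a proportion $e^{-cJ}$ of the permutations.
The exceptions contribute at most $Ce^{-cJ}(1+q\bar W)$ to $h_J$, by \eqref{eqnGibbs}.
For any other $\sigma$, let $m$ be the average of $Z_j-\Ex Z_j$ over the positions $j\leq J$ with $\sigma(j)$ wide, and let $t=\lfloor m+1/2\rfloor$.
Again $Z_1-t$ is $\cD_J$-measurable, so \eqref{eqnGibbs} with $\lambda=3L$ gives
\[
H(Z_1\mid\cD_J)\leq H(t)\leq12L\,\Ex m^2+3p^{-3}.
\]
Splitting $m$ into martingale differences and conditional means, as before, and using the formula for the saving at a wide index, we obtain
\[
\Ex m^2\leq\frac{C}{J^2}\sum_{j\leq J}W_{\sigma(j)}+\frac{C}{AJ}\sum_{j\leq J}s_{\sigma(j)}(\cZ_{j-1}).
\]
The right side has average at most $C\bar W/J+CS/A$.
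Since $1/J\leq CA/q$ and $L/A\to0$, we again have \eqref{eqnPayment}.
\end{proof}

\subsection{Assembling the lines}\label{subsecAssembling}
Say that $P$ has \textit{property $(A,\beta)$}, where $\beta\geq0$, if every random array $f$ over $P$ satisfies
\[
H(f)\leq\frac\gamma p\sum_{x\in X_P}\psi^A(f(x))+\frac\beta p\abs{X_P}.
\]

\begin{lem}\label{lemStep}
Suppose that $A$ satisfies \eqref{eqnRangeA}, and that $(2R,b',B')$ is admissible with $B'\leq A$.
Let $P$ be a set of primes, all at least $p$, with property $(A,\beta)$.
Let $q\notin P$ be a prime with $p/2\leq q\leq pL^3$, and put $\beta'=\beta+(J_0b'+2\gamma)/q$.
Then every random array $f$ over $P'=P\cup\{q\}$ satisfies
\begin{equation}\label{eqnStep}
H(f)\leq\frac\gamma p\sum_{x\in X_{P'}}\psi^{A'}(f(x))+\frac{\beta'}p\abs{X_{P'}}+\Bigl(1-\frac qp\Bigr)\mathcal{H}.
\end{equation}
Here $\mathcal{H}$ is the sum, over the lines in direction $q$, of the quantity $\Av H(Z_1\mid\cD_J)$ formed from the entries of $f$ on that line.
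In particular, if $q\geq p$, then $P'$ has property $(A',\beta')$.
\end{lem}

\begin{proof}
List the slices of $f$ in an order $\sigma$ as $f_1,\ldots,f_q$, each a function on $X_P$, and put $g_j=f_j-f_1$.
Two slices of an element of $\Gamma_{P'}$ differ by an element of $\Gamma_P$.
So each $g_j$ is a random array over $P$, and so is $f_j$ once $f_1$ is known.
By the chain rule,
\begin{multline*}
H(f)\leq\sum_{j=2}^{J_0}H(g_j)+\sum_{j=J_0+1}^JH(g_j\mid g_2,\ldots,g_{j-1})\\
+H(f_1\mid g_2,\ldots,g_J)+\sum_{j=J+1}^qH(f_j\mid f_1,\ldots,f_{j-1}).
\end{multline*}
We bound the first sum by admissibility, using $B'\leq\gamma A$.
We bound the other two sums by property $(A,\beta)$, applied for each value of the conditioning arrays.
We bound the remaining term by the sum of the conditional entropies of the entries of $f_1$.
In the term belonging to a point $x\in X_P$, we then drop the conditioning on entries away from $x$, which can only increase $\psi$ and $H$.
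Now average over $\sigma$, and apply Proposition~\ref{propLine} to each line in direction $q$.
\end{proof}

\section{Counting Reinhardt polygons}\label{secCounting}

Only a thin set of primes needs to be adjoined one at a time, and this makes each application of Section~\ref{secAdjoining} a gain.

\begin{prop}\label{propHalving}
Suppose that $(2R,b',B')$ is admissible, where $B'$ is at most a fixed power of $L$.
If $p$ is large, then there is a number $A\geq\max\{L^{5N},B'\}$, also at most a fixed power of $L$, such that every finite set of primes that are at least $p$ has property $(A,\beta)$ with $\beta=(1+b')L^{-4/5}$.
Consequently, the triple
\[
\bigl(R,\ \gamma(\sqrt{R+1}-1)+(1+b')L^{-3/4},\ 3\gamma A\bigr)
\]
is admissible.
\end{prop}

\begin{proof}
Let $P$ be such a set, and put $Q=pL^3$ and $A_0=\max\{L^{5N},B'\}$.
Apply Proposition~\ref{propCrude}, with $Q$ in place of $p$, to the primes of $P$ that exceed $Q$.
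It bounds the entropy of an array over these primes by $C(pL)^{-1}\sum_x(1+\delta_R(f(x)))$.
By \eqref{eqnPsiBounds}, they have property $(A_0,C/L)$.

Adjoin the other primes of $P$ one at a time, using Lemma~\ref{lemStep}.
By Mertens' theorem,
\[
\sum_{\substack{p\leq q\leq Q\\q\text{ prime}}}\frac1q\leq\frac{C\log L}{L}.
\]
So the parameter $A$ never exceeds $A_0L^C$, and \eqref{eqnRangeA} holds at every step.
The parameter $\beta$ never exceeds $C(1+J_0b')(\log L)/L$, which is less than $(1+b')L^{-4/5}$.
Increasing $A$ or $\beta$ preserves the property, so we may take $A=A_0L^C$ for every $P$.
The last assertion follows from \eqref{eqnPsiBounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRoots}]
Fix $R$ and $\kappa$.
Proposition~\ref{propCrude} gives an admissible triple of range $8R$ with $b=O(L^2)$.
Applying Proposition~\ref{propHalving} three times, we obtain admissible triples of range $4R$ with $b=O(L^{5/4})$, of range $2R$ with $b=O(L^{1/2})$, and of range $R$ with
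\[
b=\gamma(\sqrt{R+1}-1)+O(L^{-1/4}).
\]

Suppose that $n$ is squarefree with large least prime factor $p$.
If the equation in the theorem has solutions, then a uniformly random one is a random array $f$ with $\delta_R(f(x))=0$ for all $x$.
The logarithm of the number of solutions is therefore $H(f)\leq bn/p$.
For general $n$, let $k$ be the product of its distinct prime factors.
Coset representatives of $U_k$ in $U_n$ are linearly independent over $\mathbb{Q}(U_k)$, so a solvable equation splits into $n/k$ equations over $U_k$, and the same bound holds.

When $R=1$, \eqref{eqnGamma} shows that $b$ tends to $(\log2)/((1-\kappa)(1-2\kappa)^2)$ as $p\to\infty$.
Since $\kappa$ is arbitrary, the first assertion follows.
For each $R$, the finitely many small primes $p$ are covered by the trivial bound $(R+1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPolygons}]
Apply Theorem~\ref{thmRoots} to $V(k)$ in \eqref{eqnSandwich}.
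\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNearly}]
Let $k$ be the product of the odd primes dividing $n$, and let $P$ be the set of those other than $p$.
We use Sections~\ref{secLattice} and~\ref{secAdjoining} with $R=1$ and with $p'=(1+\eta)p$ as the real parameter.
As in the proof of Theorem~\ref{thmRoots}, there is an admissible triple of range $2$ with $b'=O(L^{1/2})$, and then Proposition~\ref{propHalving} shows that $P$ has property $(A,o(1))$.
Since $p\geq p'/2$, we may adjoin the prime $p$ by Lemma~\ref{lemStep}.
For a random array $f$ over $P\cup\{p\}$ with entries $0$ and $1$, \eqref{eqnStep} and \eqref{eqnPsiBounds} give
\[
H(f)\leq\frac{k}{p'}\bigl(\log2+O(\kappa)+o(1)\bigr)+\Bigl(1-\frac p{p'}\Bigr)\mathcal{H},
\]
where the constant in $O(\kappa)$ is absolute.

Suppose that the less frequent value on a line in direction $p$ occupies a proportion $u$ of that line.
Then two distinct random points of the line carry different values with probability at least $2u(1-u)\geq u$.
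Also, $H(Z_1\mid\cD_J)\leq\mathbb{P}(Z_1=Z_2)\log2$.
Thus $\mathcal{H}\leq(k/p)(1-\bar u)\log2$, where $\bar u$ is the expected average of $u$ over these lines.
Since $1-p/p'\geq\eta/2$, we obtain
\begin{equation}\label{eqnStability}
H(f)\leq\frac{k\log2}{p}\Bigl(1+O(\kappa)+o(1)-\frac{\eta\bar u}{2}\Bigr).
\end{equation}

Call a code \textit{far} if it differs from every $U_p$-invariant code on more than a proportion $\eta$ of $U_{2n}$.
Replacing a code by its majority value on each coset of $U_p$ produces a $U_p$-invariant code.
So for a far code, the average of $u$ over all lines in direction $p$ of the arrays \eqref{eqnBlocks} exceeds $\eta$.
If far codes exist, choose one uniformly at random, and sum \eqref{eqnStability} over its $n/k$ arrays.
The number of far codes is then at most $2$ raised to the power $(n/p)(1+O(\kappa)+o(1)-\eta^2/2)$.
Taking $\kappa$ small and then $p$ large completes the proof.
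\end{proof}

We close with two remarks.
First, the term $\epsilon(p)$ cannot be omitted.
If $q$ is a second odd prime factor of $n$, then unions of regular $p$-gons and unions of regular $q$-gons give $V(pq)\geq2^p+2^q-2$.
Making such a choice on each coset of $U_{pq}$ in $U_k$ gives at least $(2^p+2^q-2)^{n/(pq)}$ codes.
Second, our argument does not give a useful numerical value for $\epsilon(p)$ at a small prime.
For integers divisible by $3$, for example, the supremum of $n^{-1}\log E(n)$ remains unknown.

\end{document}
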